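\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\dyad}{\mathbb{D}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{A direct proof of the Brown-Lee-Ott estimates for Brascamp-Lieb
forms with power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brown, Lee and Ott on
Brascamp-Lieb forms in Lebesgue and Lorentz spaces with power weights.
The proof consists of one dyadic decomposition, H\"older's inequality for
sequences and a geometric series. It needs neither interpolation nor the
unweighted Brascamp-Lieb inequality, and it treats positive and negative
powers at the same time.
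\end{abstract}

\section{Introduction}\label{Introduction}

The multi-linear forms of Brascamp and Lieb \cite{BL} include those in the
inequalities of H\"older and Young. Estimates for such forms with power
weights arose in scattering theory \cite{BOP}. This led Brown, Lee and Ott
\cite{BLO} to determine, up to boundary cases, the admissible indices for
forms built from vectors in the plane. Their result contains the weighted
inequality of Stein and Weiss \cite{SW} for fractional integrals. In this
note we prove their theorem, including its Lorentz space version, directly
from the definitions.

Let $N\geq2$, let $v_1,\dots,v_N\in\reals^2$, and suppose that
\begin{equation}\label{Basis}
v_i \mbox{ and } v_j \mbox{ are linearly independent whenever } i\neq j.
\end{equation}
Given $v=(v^1,v^2)\in\reals^2$ and $x=(x^1,x^2)\in\reals^k\times\reals^k$,
write $v\cdot x=v^1x^1+v^2x^2\in\reals^k$. For non-negative measurable
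functions on $\reals^k$, put
\begin{equation}\label{form}
\Lambda(f_1,\dots,f_N)=\int_{\reals^{2k}}\prod_{j=1}^N f_j(v_j\cdot x)\,dx .
\end{equation}
The decreasing rearrangement of $g\geq0$ is
$g^*(t)=\inf\{s\geq0:|\{g>s\}|\leq t\}$. The Lorentz quasi-norm and its
weighted version are
$$
\|g\|_{L^{p,r}}=\|t^{1/p}g^*(t)\|_{L^r((0,\infty),\,dt/t)},\qquad
\|f\|_{L^{p,r}_\lambda}=\||\cdot|^\lambda f\|_{L^{p,r}} .
$$
When $r=p$, the latter is the weighted Lebesgue norm
$\|f\|_{L^p_\lambda}=\||\cdot|^\lambda f\|_{L^p}$. The estimate under study
is
\begin{equation}\label{goal}
\Lambda(f_1,\dots,f_N)\leq C\prod_{j=1}^N\|f_j\|_{L^{p_j,r_j}_{\lambda_j}} .
\end{equation}
It extends to complex-valued functions by taking absolute values. Here and
in the notation $\lesssim$ and $\approx$, constants depend only on $k$, the
vectors and the indices.

We know of two earlier proofs of Theorem \ref{suff} below: the original one
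in \cite{BLO}, and a later one by Brown and Ott \cite{BO}, which is written
for $r_j=p_j$ and also covers vectors in $\reals^m$. They have the same
five stages. The finiteness theorem of Bennett, Carbery, Christ and Tao
\cite{BCCT} (see also Barthe \cite{Barthe}) gives the unweighted estimate
for $k=1$. A tensor product argument extends it to all $k$. Multi-linear
real interpolation, as in Christ's appendix to \cite{Perry} or in
\cite{BLNS}, carries it to Lorentz spaces. O'Neil's H\"older inequality
\cite{ONeil} then allows $\lambda_j\geq0$. Finally, the negative
$\lambda_j$ are removed by an iteration which redistributes the exponents,
and one must check that the hypotheses survive each step. The proof given
here uses none of these stages.

The first theorem is \cite[Theorem 2.19]{BLO}. Its case $r_j=p_j$ is the
main result of that paper, \cite[Theorem 1.7]{BLO}.

\begin{theorem}\label{suff}
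Let $1<p_j<\infty$, $1\leq r_j\leq\infty$ and $\lambda_j\in\reals$ for
$j=1,\dots,N$. The estimate \eqref{goal} holds provided that
\begin{align}
&\sum_{j=1}^N\Big(\frac1{p_j}+\frac{\lambda_j}k\Big)=2,\label{Scaling}\\
&\sum_{j\neq\ell}\Big(\frac1{p_j}+\frac{\lambda_j}k\Big)>1,
  \qquad\ell=1,\dots,N,\label{Strict}\\
&\sum_{j\neq\ell}\lambda_j\geq0,\qquad\ell=1,\dots,N,\label{Index}\\
&\sum_{j=1}^N\frac1{r_j}\geq1.\label{Sum}
\end{align}
\end{theorem}

For completeness we also give a brief proof of the converse,
\cite[Theorem 1.12]{BLO}. The last sentence of the statement is a small
addition to that result.

\begin{theorem}\label{nec}
Let $1\leq p_j=r_j\leq\infty$ and $\lambda_j\in\reals$. If \eqref{goal}
holds, then so do \eqref{Scaling}, \eqref{Index}, \eqref{Sum} and
\begin{equation}\label{Weak}
\sum_{j\neq\ell}\Big(\frac1{p_j}+\frac{\lambda_j}k\Big)\geq1,
\qquad\ell=1,\dots,N.
\end{equation}
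Equality in \eqref{Weak} is possible only if $p_\ell=1$.
\end{theorem}

Our proof of Theorem \ref{suff} rests on two observations. First, at most
one of the numbers $|v_j\cdot x|$ can be much smaller than $|x|$. Hence the
product of all the weights can be estimated at once, whatever the signs of
the $\lambda_j$. Second, if a ball about the origin is adjoined to each
level set of a function, then a single decomposition controls both the
function and the weight.

The ingredients have well-known antecedents. Cutting functions into pieces
on sets of dyadic measure and summing an off-diagonal gain is the mechanism
behind real interpolation, and it is used in this explicit form by Keel and
Tao \cite[Section 5]{KT}. Dividing the domain according to the relative
sizes of the variables goes back at least to \cite{SW}. Our bound for the
measure of a piece is the elementary estimate at a vertex of Barthe's
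polytope; compare Nie and Brown \cite{NB}. Adjoining the ball is a version
for sets of the familiar inequality $(gh)^*(2t)\leq g^*(t)h^*(t)$. The test
functions for Theorem \ref{nec} are variants of those in \cite{BLO}, which
in turn draw on \cite{BCCT,BLNS}.

Sections \ref{suffproof} and \ref{necproof} contain the proofs of the two
theorems. Section \ref{Apps}, which is not needed for them, shows that the
same argument allows $p_j=\infty$ and also gives the theorem of \cite{BO}.

\section{Proof of Theorem \ref{suff}}\label{suffproof}

Let $\dyad=\{2^n:n\in\mathbb Z\}$. We use two facts about rearrangements:
\begin{equation}\label{Facts}
|\{g>g^*(t)\}|\leq t,\qquad
\|t^{1/p}g^*(t)\|_{\ell^r(\dyad)}\lesssim\|g\|_{L^{p,r}} .
\end{equation}
The first follows from the definition of $g^*$. The second holds because
$t^{1/p}g^*(t)\leq2^{1/p}u^{1/p}g^*(u)$ for $t/2<u\leq t$.

The first lemma provides the decomposition.

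\begin{lemma}\label{Partition}
Let $g\geq0$ be measurable on $\reals^k$. There are measurable sets $E(t)$,
$t\in\dyad$, which partition $\reals^k$ up to a null set and satisfy
$|E(t)|\lesssim t$ and
$$
g(y)\leq g^*(t),\qquad |y|^k\geq t\qquad\mbox{for } y\in E(t).
$$
\end{lemma}

\begin{proof}
The sets $A(t)=\{y:g(y)>g^*(t)\}\cup\{y:|y|^k<t\}$ increase with $t$ and
exhaust $\reals^k$. By \eqref{Facts} we have $|A(t)|\lesssim t$, so their
intersection is a null set. Take $E(t)=A(2t)\setminus A(t)$.
\end{proof}

The second lemma gives the gain when pieces of different sizes interact.

\begin{lemma}\label{Gain}
Let $\varepsilon>0$, and let $b_1,\dots,b_N\in[\varepsilon,1-\varepsilon]$
have sum at most $2$. If $s_1,\dots,s_N>0$ and $\max_j s_j=1$, then
$$
\min_{i\neq j}s_is_j\leq\prod_{j=1}^N s_j^{\,b_j+\varepsilon/N}.
$$
\end{lemma}

\begin{proof}
Relabel so that $s_1\leq\dots\leq s_N=1$. Since
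$\sum_{1<j<N}b_j\leq2-\varepsilon-b_1$ and $1-\varepsilon-b_1\geq0$,
$$
\prod_j s_j^{b_j}\geq s_1^{b_1}s_2^{2-\varepsilon-b_1}
=s_1^{b_1}s_2^{1-\varepsilon-b_1}s_2\geq s_1^{1-\varepsilon}s_2 .
$$
Now multiply by $\prod_j s_j^{\varepsilon/N}\geq s_1^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Set $\sigma=\sum_j\lambda_j/k$ and $\mu_\ell=\max(\lambda_\ell,0)/k$. The
inequalities \eqref{Index} say that $\lambda_\ell/k\leq\sigma$, and their
sum gives $\sigma\geq0$. Subtracting \eqref{Strict} from \eqref{Scaling}
gives $1/p_\ell+\lambda_\ell/k<1$. As $p_\ell>1$, we have for every $\ell$
\begin{equation}\label{Hyp}
\sigma+\sum_j\frac1{p_j}=2,\qquad 0\leq\mu_\ell\leq\sigma,\qquad
\frac1{p_\ell}+\mu_\ell<1 .
\end{equation}

\emph{Step 1: the weight.} Let $x$ be a point at which no $v_j\cdot x$
vanishes, and choose $\ell$ so that $|v_\ell\cdot x|$ is smallest. For
$j\neq\ell$, assumption \eqref{Basis} gives
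$$
|x|\lesssim|v_\ell\cdot x|+|v_j\cdot x|\leq2|v_j\cdot x|\lesssim|x| .
$$
Using also $|x|/|v_\ell\cdot x|\gtrsim1$, we obtain
\begin{equation}\label{Weight}
\prod_j|v_j\cdot x|^{-\lambda_j}
\approx|x|^{-k\sigma}\Big(\frac{|x|}{|v_\ell\cdot x|}\Big)^{\lambda_\ell}
\lesssim|x|^{-k\sigma}\Big(\frac{|x|}{|v_\ell\cdot x|}\Big)^{k\mu_\ell}.
\end{equation}
Put $g_j=|\cdot|^{\lambda_j}f_j$, which we may assume lies in
$L^{p_j,r_j}$. Then $\Lambda(f_1,\dots,f_N)\lesssim\sum_\ell I_\ell$, where
\begin{equation}\label{Model}
I_\ell=\int_{\reals^{2k}}|v_\ell\cdot x|^{-k\mu_\ell}\,
|x|^{-k(\sigma-\mu_\ell)}\prod_jg_j(v_j\cdot x)\,dx .
\end{equation}
Fix $\ell$, and let $b_\ell=1/p_\ell+\mu_\ell$ and $b_j=1/p_j$ for
$j\neq\ell$. By \eqref{Hyp}, these numbers lie in $(0,1)$ and have sum at
most $2$. Thus Lemma \ref{Gain} applies to them for some $\varepsilon>0$.

\emph{Step 2: one piece.} Let $E_j(t)$ be the sets given by Lemma
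\ref{Partition} for $g_j$, and let $c_j(t)=t^{1/p_j}g_j^*(t)$. Each element
of $\dyad^N$ can be written uniquely as $(Ts_1,\dots,Ts_N)$ with
$T,s_j\in\dyad$ and $\max_js_j=1$. Hence the sets
$$
E_{T,s}=\{x:v_j\cdot x\in E_j(Ts_j)\mbox{ for all }j\}
$$
partition $\reals^{2k}$ up to a null set. For $i\neq j$ the linear map
$x\mapsto(v_i\cdot x,v_j\cdot x)$ is invertible and sends $E_{T,s}$ into
$E_i(Ts_i)\times E_j(Ts_j)$. Therefore
$$
|E_{T,s}|\lesssim T^2\min_{i\neq j}s_is_j .
$$
On $E_{T,s}$, Lemma \ref{Partition} gives
$$
|v_\ell\cdot x|^k\geq Ts_\ell,\qquad
|x|^k\gtrsim\max_j|v_j\cdot x|^k\geq T,\qquad
g_j(v_j\cdot x)\leq\frac{c_j(Ts_j)}{(Ts_j)^{1/p_j}} .
$$
Since $\mu_\ell\geq0$, $\sigma-\mu_\ell\geq0$ and $\sigma+\sum_j1/p_j=2$,
the integrand in \eqref{Model} is at most a constant times
$T^{-2}\prod_js_j^{-b_j}c_j(Ts_j)$ on this set. By Lemma \ref{Gain}, the
contribution of $E_{T,s}$ to $I_\ell$ is thus at most a constant times
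\begin{equation}\label{Piece}
\Big(\min_{i\neq j}s_is_j\Big)\prod_js_j^{-b_j}c_j(Ts_j)
\leq\prod_js_j^{\varepsilon/N}c_j(Ts_j).
\end{equation}

\emph{Step 3: the sum.} Let $1/r=\sum_j1/r_j$. By \eqref{Sum} we have
$r\leq1$, so $\|\cdot\|_{\ell^1}\leq\|\cdot\|_{\ell^r}$. For fixed $s$,
H\"older's inequality and \eqref{Facts} now give
$$
\sum_{T\in\dyad}\prod_jc_j(Ts_j)\leq\prod_j\|c_j\|_{\ell^{r_j}(\dyad)}
\lesssim\prod_j\|f_j\|_{L^{p_j,r_j}_{\lambda_j}} .
$$
Each $s_j$ lies in $\{1,1/2,1/4,\dots\}$, so
$\sum_s\prod_js_j^{\varepsilon/N}\leq(1-2^{-\varepsilon/N})^{-N}$. Summing
\eqref{Piece} first over $T$ and then over $s$, we conclude that
$I_\ell\lesssim\prod_j\|f_j\|_{L^{p_j,r_j}_{\lambda_j}}$. This proves
\eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{nec}}\label{necproof}

All the conditions except \eqref{Sum} come from one testing inequality. Fix
$\ell$ and a vector $w\in\reals^2$ independent of $v_\ell$. By
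\eqref{Basis}, for $j\neq\ell$ we may write $v_j=\beta_j(w+\gamma_jv_\ell)$
with $\beta_j\neq0$. After replacing $w$ by a small multiple of itself, we
have $|\gamma_j|\leq1$. In the coordinates $y=v_\ell\cdot x$, $z=w\cdot x$,
we have $v_j\cdot x=\beta_j(z+\gamma_jy)$.

Let $e\in\reals^k$ be a unit vector and let $0<\rho\leq R$. For $j\neq\ell$
let $f_j$ be the characteristic function of the ball
$\beta_jB(3Re,2\rho)$. The points of this ball have modulus comparable to
$R$, so $\|f_j\|_{L^{p_j}_{\lambda_j}}\approx\rho^{k/p_j}R^{\lambda_j}$.
Also $f_j(v_j\cdot x)=1$ when $|y|<\rho$ and $|z-3Re|<\rho$. Thus
\eqref{goal} implies that for every $f\geq0$,
\begin{equation}\label{Test}
\rho^k\int_{|y|<\rho}f(y)\,dy\lesssim
\|f\|_{L^{p_\ell}_{\lambda_\ell}}\prod_{j\neq\ell}\rho^{k/p_j}R^{\lambda_j}.
\end{equation}
With $\rho=R$ and $f=\chi_{\{R/2<|y|<R\}}$, this reads
$R^{2k}\lesssim R^{\sum_j(k/p_j+\lambda_j)}$ for all $R>0$, which gives
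\eqref{Scaling}. Next take $f=\chi_{\{1/2<|y|<1\}}$. Letting
$\rho=R\to\infty$ gives \eqref{Weak}, and letting $R\to\infty$ with
$\rho=1$ gives \eqref{Index}.

For the two remaining assertions, let $R$ be large and put
$$
h_j(y)=|y|^{-k/p_j-\lambda_j}\chi_{\{1/R<|y|<1\}},\qquad\mbox{so that}\quad
\|h_j\|_{L^{p_j}_{\lambda_j}}\approx(\log R)^{1/p_j}.
$$
If equality holds in \eqref{Weak}, then $k/p_\ell+\lambda_\ell=k$. In this
case \eqref{Test}, with both radii equal to $1$ and $f=h_\ell$, gives
$\log R\lesssim(\log R)^{1/p_\ell}$. Hence $p_\ell=1$.

Finally, fix $M$ so large that the open cone
$\{x:|x|/M<|v_j\cdot x|<M|x|\mbox{ for all }j\}$ is not empty. On the part
of this cone where $M/R<|x|<1/M$, condition \eqref{Scaling} shows that
$\prod_jh_j(v_j\cdot x)\approx|x|^{-2k}$. Therefore
$$
\log(R/M^2)\lesssim\Lambda(h_1,\dots,h_N)\lesssim(\log R)^{\sum_j1/p_j},
$$
and \eqref{Sum} follows on letting $R\to\infty$.\hfill$\Box$

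\section{Application and Extensions}\label{Apps}

We first note that in weighted Lebesgue spaces the proof tolerates infinite
exponents.

\begin{proposition}\label{Infinite}
Let $1<p_j=r_j\leq\infty$. Then \eqref{goal} holds if and only if
\eqref{Scaling}--\eqref{Sum} hold.
\end{proposition}

\begin{proof}
Necessity is contained in Theorem \ref{nec}. For sufficiency, \eqref{Hyp}
and the reduction to \eqref{Model} are unchanged, but now some $b_j$ may
vanish. For each such $j$ we have $p_j=\infty$. We bound $g_j$ by
$\|g_j\|_{L^\infty}$ in \eqref{Model} and discard the index $j$. If $\ell$
is discarded, then $\mu_\ell=0$, so $v_\ell$ no longer appears in the
integral. The sum $\sum_j1/p_j$ is unaffected, and by \eqref{Sum} at least
two indices remain. These have $0<b_j<1$, and Steps 2 and 3 apply to them
as written, since \eqref{Facts} also holds for $p=r=\infty$.
\end{proof}

This applies to the multi-linear fractional integrals of Grafakos
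\cite{Grafakos}. Let $\theta_1,\dots,\theta_n$ be distinct non-zero real
numbers, let $\lambda\in\reals$, and consider the estimate
\begin{equation}\label{Frac}
\int_{\reals^{2k}}f_0(x)\prod_{j=1}^nf_j(x-\theta_jy)\,
\frac{dx\,dy}{|y|^\lambda}\leq C\prod_{j=0}^n\|f_j\|_{L^{p_j}_{\lambda_j}} .
\end{equation}

\begin{theorem}\label{FracThm}
Let $1<p_j\leq\infty$ for $j=0,\dots,n$. Then \eqref{Frac} holds if and
only if
\begin{gather*}
\frac\lambda k+\sum_{j=0}^n\Big(\frac1{p_j}+\frac{\lambda_j}k\Big)=2,\qquad
\lambda<k,\qquad\sum_{j=0}^n\lambda_j\geq0,\qquad
\sum_{j=0}^n\frac1{p_j}\geq1,\\
\frac1{p_\ell}+\frac{\lambda_\ell}k<1\quad\mbox{and}\quad
\lambda+\sum_{j\neq\ell}\lambda_j\geq0,\qquad\ell=0,\dots,n.
\end{gather*}
\end{theorem}

\begin{proof}
The vectors $(1,0),(1,-\theta_1),\dots,(1,-\theta_n),(0,1)$ satisfy
\eqref{Basis}, and $|\cdot|^{-\lambda}$ is the largest function in the unit
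ball of $L^\infty_\lambda$. So \eqref{Frac} is equivalent to \eqref{goal}
for these vectors, with the last function in $L^\infty_\lambda$. The listed
conditions are those of Proposition \ref{Infinite}.
\end{proof}

Sufficiency is proved in \cite[Theorem 4.4]{BLO} for $\lambda>0$ under the
strict inequalities $\lambda+\sum_{j\neq\ell}\lambda_j>0$. For $n=2$, cases
of equality were obtained by Komori-Furuya \cite{KF}; see the comparison in
\cite[Section 4]{BLO}. For $n=1$ we recover the Stein-Weiss inequality,
where the necessity of the conditions is also known (see \cite{Ngo}). Zhou,
Yang and Wang \cite{ZYW} characterize a different multi-linear extension of
that inequality, in which each function has its own variable of
integration.

We turn to vectors $v_1,\dots,v_N\in\reals^m$, $m\geq2$, any $m$ of which
form a basis. Define $\Lambda$ as in \eqref{form}, with the integral taken
over $\reals^{mk}$. The next result contains the sufficiency theorem of
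Brown and Ott \cite[Theorem 1.3]{BO}. Indeed, the second and third
hypotheses below follow from theirs on taking subspaces spanned by fewer
than $m$ of the $v_j$.

\begin{theorem}\label{Generic}
In this setting, let $1<p_j<\infty$ and $1\leq r_j\leq\infty$. Suppose that
\eqref{Sum} holds and that
$$
\sum_{j}\Big(\frac1{p_j}+\frac{\lambda_j}k\Big)=m,\qquad
\max_j\Big(\frac1{p_j}+\frac{\lambda_j}k\Big)<1,\qquad
\sum_{j\notin K}\lambda_j\geq0
$$
for every $K\subset\{1,\dots,N\}$ with fewer than $m$ elements. Then
\eqref{goal} holds.
\end{theorem}

\begin{proof}
The hypotheses force $N>m$. We keep the notation of Section
\ref{suffproof}. In Step 1, let $K$ index the $m-1$ smallest of the numbers
$|v_j\cdot x|$. Then $|v_j\cdot x|\approx|x|$ for $j\notin K$, and
\eqref{Weight} becomes
$$
\prod_j|v_j\cdot x|^{-\lambda_j}\lesssim
|x|^{-k\nu}\prod_{j\in K}|v_j\cdot x|^{-k\mu_j},\qquad
\nu=\sigma-\sum_{j\in K}\mu_j .
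$$
The third hypothesis, applied to $\{j\in K:\lambda_j>0\}$, gives
$\nu\geq0$. Put $b_j=1/p_j+\mu_j$ for $j\in K$ and $b_j=1/p_j$ otherwise.
These numbers lie in some interval $[\varepsilon,1-\varepsilon]$ with
$\varepsilon>0$, and their sum is $m-\nu\leq m$.

In Step 2 the integrand is now at most a constant times
$T^{-m}\prod_js_j^{-b_j}c_j(Ts_j)$ on $E_{T,s}$. If we relabel so that
$s_1\leq\dots\leq s_N=1$, then $|E_{T,s}|\lesssim T^ms_1\cdots s_m$. As in
Lemma \ref{Gain},
$$
\prod_js_j^{b_j}\geq s_1^{b_1}\cdots s_{m-1}^{b_{m-1}}\,
s_m^{\,m-\varepsilon-b_1-\dots-b_{m-1}}
\geq s_1^{1-\varepsilon}s_2\cdots s_m ,
$$
where the second inequality holds because the exponent of $s_m$ is the sum
of the non-negative numbers $1-\varepsilon-b_1$, $1-b_j$ for $1<j<m$, and
$1$. So the contribution of $E_{T,s}$ is again bounded by a constant times
the right side of \eqref{Piece}, and Step 3 is unchanged.
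\end{proof}

Two situations lie outside the argument as given here.
\begin{enumerate}
\item If some $p_j=1$, then $b_j=1$ and Lemma \ref{Gain} does not apply.
\item If some $m$ of the vectors in $\reals^m$ are dependent, then the
bounds for the weight and for $|E_{T,s}|$ must take the linear relations
into account. This case is raised as a problem in \cite{BO}.
\end{enumerate}

\end{document}
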